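\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Classification of the closed-form anisotropic generalizations of the Vaidya-Tikekar superdense star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We consider static stars with Vaidya-Tikekar geometry whose anisotropy is a fixed radial profile multiplied by a free strength. For every spheroidal parameter $K\neq0,1$ we find all rational profiles for which the field equations can be integrated by quadratures over a range of strengths. In each case we obtain the general solution in elementary functions. For generic $K$ there are exactly two profiles, the one used in earlier work and a new one. If $\sqrt{2-K}$ is not rational, these are the only two even among algebraic functions. Further rational profiles occur precisely when $2\sqrt{2-K}$ is a positive integer, and one of them exists only at Tikekar's value $K=-7$. For every $K\le-14$ the new generic profile gives causal stars which satisfy the usual criterion against cracking and have central to surface density ratio $27/5$. Under the same criterion the earlier profile cannot exceed the ratio $3$.}
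\maketitle

\section{\label{sec1}Introduction}
Exact interior solutions show how the structure of a relativistic star depends on its parameters, but few of them are physically acceptable \cite{DL}. One of the most useful families rests on the ansatz of Vaidya and Tikekar \cite{VT}, a geometric form of an ansatz of Buchdahl \cite{Buch}, in which the spatial sections are spheroids labelled by a parameter $K$. The isotropic problem was solved for $K=-2$ in Ref.~\cite{VT}, for $K=-7$ by Tikekar \cite{Tik}, for two sequences of $K$ by Maharaj and Leach \cite{ML}, and in general by Mukherjee {\em et al} \cite{MPD}.

Thirukkanesh, Sharma and Maharaj \cite{TSM} added an anisotropy proportional to $ax/(1-Kx)^2$, where $x\propto r^2$ and the strength $a$ is free. They gave a hypergeometric solution and reduced it to elementary functions for two sequences of values of $K-a$. The same profile was integrated in trigonometric functions, without this restriction, by Karmakar {\em et al} \cite{KMSM}, and Maurya {\em et al} \cite{Maurya} treated all of its parameter ranges. Its charged counterpart is in Ref.~\cite{SMM}. Other anisotropic models on this geometry follow from a linear equation of state \cite{linear} or from the Karmarkar condition \cite{bound}. There the anisotropy is computed after the metric has been found, which is possible for any metric \cite{HOD}.

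To study the effect of anisotropy one prefers, as in Ref.~\cite{TSM}, to prescribe its profile and vary its strength, starting from the isotropic star. In this paper we determine all rational profiles for which this can be done in closed form. The list is derived in Sect.~\ref{sec3} and stated in Theorem~\ref{thm1}. The profile of Refs.~\cite{TSM,KMSM,Maurya} is its first entry. We have not found the other families in the literature, although special members may occur among the many published charged models. The solutions are given in Sects.~\ref{sec4} and \ref{sec5}. In Sect.~\ref{sec6} we prove that the second entry describes acceptable stars which the first cannot describe.

Our method starts from an idea of Drach \cite{Drach}: a Schr\"odinger equation which is integrable by quadratures at all energies has what is now called a finite-gap potential. Modern treatments are in Refs.~\cite{Brezhnev,BEG}. We include a proof of the version that we need.

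\section{\label{sec2}The field equations}
We write the interior metric as
\begin{equation}
ds^2=-y^2dT^2+Z^{-1}dr^2+r^2d\Omega^2 ,
\end{equation}
where $y$ and $Z$ are functions of $x=Cr^2$ and $C$ is a constant. Let $\rho$ be the density, $p_r$ and $p_t$ the radial and tangential pressures, and $\Delta=p_t-p_r$. With $8\pi G=c=1$ and a dot for $d/dx$, the Einstein equations are \cite{TSM}
\begin{align}
\frac{\rho}{C}&=\frac{1-Z}{x}-2\dot Z,\qquad
\frac{p_r}{C}=4Z\frac{\dot y}{y}+\frac{Z-1}{x},\label{matter}\\
0&=4x^2Z\ddot y+2x^2\dot Z\dot y+\left(x\dot Z-Z+1-\frac{\Delta x}{C}\right)y.\label{aniso}
\end{align}
Once $Z$ and $\Delta$ are given, only the linear equation (\ref{aniso}) has to be integrated.

\section{\label{sec3}Technique to find all solvable anisotropies}
We take
\begin{equation}\label{ansatz}
Z=\frac{1-x}{1-Kx},\qquad \Delta=aKCx\,g(x).
\end{equation}
Here $K$ is real, and we exclude $K=0$ (uniform density) and $K=1$ (zero density). The {\em profile} $g\not\equiv0$ does not depend on $a$, and profiles that differ by a constant factor are identified. Put
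\begin{equation}
u=1-Kx,\qquad X=\frac{u}{1-K}=\sin^2\theta,\qquad k=\sqrt{2-K},
\end{equation}
with $k\ge0$ when $k$ is real. Equation (\ref{aniso}) becomes
\begin{equation}\label{master}
4X(1-X)y''-2y'+(k^2-1+au^2g)y=0,
\end{equation}
where a prime denotes $d/dX$. Equivalently,
\begin{equation}\label{Psi}
y=\Psi\sin\theta,\qquad \Psi_{\theta\theta}+\left(k^2-\frac{2}{\sin^2\theta}+au^2g\right)\Psi=0 .
\end{equation}
For $a=0$ and $k\neq0$ a basis of solutions, equivalent to that of Ref.~\cite{MPD}, is
\begin{equation}\label{iso}
y_\pm=y_1\pm iy_2=(\cos\theta\mp ik\sin\theta)e^{\pm ik\theta},\qquad y_+y_-=1+u .
\end{equation}
For $k=0$ a basis is $\cos\theta$, $\sin\theta-\theta\cos\theta$.

A function is {\em Liouvillian} if it is built from rational functions by finitely many algebraic operations, exponentiations and integrations. This includes all elementary functions. We call $g$ {\em solvable} if (\ref{master}) has a nonzero Liouvillian solution for uncountably many complex $a$, for example for all $a$ in some interval. Throughout this section $g$ is solvable and is a rational or algebraic function, and all variables are complex.

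With $S=X(X-1)$, the substitution $y=[X/(1-X)]^{1/4}\eta$ gives
\begin{equation}\label{normal}
\eta''=(q+aW)\eta,\qquad q=\frac{k^2-1}{4S}+\frac{5-8X}{16S^2},\qquad W=\frac{u^2g}{4S}.
\end{equation}
The Liouville transformation $dt=\sqrt W\,dX$, $\psi=W^{1/4}\eta\propto g^{1/4}y$ then gives
\begin{equation}\label{schr}
\psi_{tt}=(U+a)\psi,\qquad U=qQ-\frac{Q''}{4}+\frac{3Q'^2}{16Q},\qquad Q=\frac1W .
\end{equation}

\subsection{Reduction to a finite-gap potential}
Products of two solutions of (\ref{schr}) satisfy
\begin{equation}\label{third}
R_{ttt}=4(U+a)R_t+2U_tR .
\end{equation}
The potential $U(t)$ is called {\em finite-gap} if (\ref{third}) has a solution which is a monic polynomial in $a$. Equivalently, $U$ solves an equation of the stationary Korteweg-de Vries hierarchy. We show that this is the case here.

Let $\mathbb F\subset\mathbb C$ be a countable field such that $q$ and $W$ are algebraic over $\mathbb F(X)$. Since $g$ is solvable, (\ref{normal}) has a nonzero Liouvillian solution for some $a$ transcendental over $\mathbb F$. Complete $a$ to a transcendence basis $\{a\}\cup\mathcal B$ of $\mathbb C$ over $\mathbb F$, and let $\mathbb K$ be the algebraic closure of $\mathbb F(\mathcal B,X)$. Then $\mathbb K$ is a differential field containing $q$ and $W$, the number $a$ is transcendental over $\mathbb K$, and every algebraic function of $X$ is algebraic over $\mathbb K(a)$.

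If a second order linear equation has a nonzero Liouvillian solution, its Riccati equation has a solution algebraic over the coefficient field \cite{PS}. Hence
\begin{equation}\label{ric}
\omega'+\omega^2=q+aW
\end{equation}
has a solution $\omega_1$ algebraic over $\mathbb K(a)$, and the conjugates of $\omega_1$ are also solutions. Embed the algebraic closure of $\mathbb K(a)$ in the field of Puiseux series in $1/a$ over $\mathbb K$, with termwise differentiation. The embedding respects the derivation, because a derivation extends uniquely to an algebraic extension.

In this field every solution of (\ref{ric}) begins with $\pm\sqrt W a^{1/2}$. The difference $\epsilon$ of two solutions $\omega,\tilde\omega$ obeys $\epsilon'=-(\omega+\tilde\omega)\epsilon$. If the two begin with the same sign, comparison of degrees in $a$ gives $\epsilon=0$. So there are at most two solutions. Since $\omega_1$ has degree $1/2$ it is not in $\mathbb K(a)$, and it has exactly one other conjugate $\omega_2$. Thus $\Pi=(\omega_1-\omega_2)^{-1}$ has its square in $\mathbb K(a)$:
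\begin{equation}
\Pi=A\prod_i(a-\alpha_i)^{j_i},\qquad A,\alpha_i\in\mathbb K,\quad 2j_i\in\mathbb Z ,
\end{equation}
with distinct $\alpha_i$.

Now $\Pi$ is a product of two solutions of (\ref{normal}), so
\begin{equation}\label{Pi}
\Pi'''/\Pi=4(q+aW)\Pi'/\Pi+2(q+aW)' .
\end{equation}
This is an identity in $\mathbb K(a)$. Factors with $\alpha_i'=0$ are constants and may be dropped. At any other $a=\alpha_i$ the right side has at most a simple pole, while the coefficient of $(a-\alpha_i)^{-3}$ on the left is $-j_i(j_i-1)(j_i-2)\alpha_i'^3$. Hence $j_i\in\{0,1,2\}$, and $\Pi$ is a polynomial in $a$. The highest power of $a$ in (\ref{Pi}) gives $(A^2W)'=0$. A constant multiple of $\sqrt W\,\Pi$ is therefore a monic polynomial solution of (\ref{third}), as required.

We use two known properties of finite-gap potentials.
\begin{itemize}
\item[(P1)] $U$, and all solutions of (\ref{schr}) for every $a$, extend meromorphically to the whole $t$ plane \cite{SW,Weikard}; see also Ref.~\cite{Veselov}.
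\item[(P2)] At each pole, $U=\ell(\ell+1)(t-t_0)^{-2}+\mathrm{const}+O((t-t_0)^2)$ with $\ell$ a positive integer \cite{DG,GUW}. In particular $U\,dt$ and $U^2dt$ have no residues.
\end{itemize}

\subsection{\label{const}Constant potential}
If $U$ is constant, then (\ref{schr}) with $a=0$ has the solutions $e^{\pm\sqrt U t}$, whose product is $1$. Hence $g=P^{-2}$, where $P$ is a product of two isotropic solutions. For $k\ne0$ this means
\begin{equation}
P=c_1y_+^2+c_2y_+y_-+c_3y_-^2 .
\end{equation}
If $g$ is rational, $P$ is invariant up to sign under $\theta\to-\theta$ and $\theta\to\theta+\pi$. The first map interchanges $y_\pm$. The second fixes $y_+y_-$ and multiplies $y_\pm^2$ by $e^{\pm2\pi ik}$. Up to a factor, the possibilities are therefore:
\begin{itemize}
\item if $2k\notin\mathbb Z$, then $P=y_+y_-=1+u$;
\item if $2k$ is odd, then $P=1+u$, $y_1^2-y_2^2$ or $y_1y_2$;
\item if $k$ is an integer, then $P=\alpha y_1^2+\beta y_2^2$ or $y_1y_2$.
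\end{itemize}
In each case $P^2$ is an even trigonometric polynomial of period $\pi$, hence a polynomial in $X$. For $k=0$ periodicity excludes the solution $\sin\theta-\theta\cos\theta$, and $P=\cos^2\theta=1+u$.

If $g$ is only algebraic, $P$ is still invariant under $\theta\to\theta+n\pi$ for some integer $n\geq1$. For $k\notin\mathbb Q$ this again forces $P\propto1+u$.

\subsection{Rational profiles with non-constant potential}
Now let $g$ be rational, so that $U$ is a rational function of $X$, and suppose that $U$ is not constant.

\paragraph{Local conditions.}
At a point $p$ of the Riemann sphere take the coordinate $\zeta=X-p$, or $\zeta=1/X$ at infinity, and write $W\,dX^2\sim w_p\zeta^{n_p}d\zeta^2$ with $w_p\ne0$. Then
\begin{equation}\label{sum}
\sum_p n_p=-4 .
\end{equation}
The differences of the Frobenius exponents of the isotropic equation are $\mu_0=3/2$, $\mu_1=1/2$ and $\mu_\infty=k$. At all other points, which we call ordinary, $\mu_p=1$. From (\ref{schr}),
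\begin{equation}
U=\frac{4\mu_p^2-(n_p+2)^2+O(\zeta)}{16w_p\,\zeta^{n_p+2}} .
\end{equation}
If $n_p\le-2$, then $U$ is finite at $p$. If $n_p\ge-1$, then $t$ has a finite limit $t_0$ at $p$, and $(t-t_0)^2U\to\mu_p^2/(n_p+2)^2-1/4$. By (P1) and (P2),
\begin{equation}\label{local}
2\mu_p=(2\ell+1)(n_p+2)\quad\text{for an integer }\ell\ge0 .
\end{equation}
Here $U$ is finite at $p$ if $\ell=0$, and has a pole of order $n_p+2$ in $\zeta$ otherwise. It follows that
\begin{itemize}
\item at an ordinary point, $n_p=0$ or $n_p\le-2$, and $U$ is finite;
\item $n_1\le-1$, and $U$ is finite at $X=1$;
\item $n_0=1$ or $n_0\le-1$, and $U$ is finite at $X=0$ unless $n_0=-1$, when it has a simple pole.
\end{itemize}

\paragraph{Absence of zeros.}
We claim that $n_p\le0$ for all $p$. Both $U$ and $U_t^2=U'^2/W$ are rational in $X$. By L\"uroth's theorem they generate a field $\mathbb C(f)$, where $f(X)$ is a rational function of some degree $D\ge1$. If $D=1$, then $X$ is a rational function of $U$ and $U_t^2$, so it is meromorphic in $t$. Since $\zeta\propto(t-t_0)^{2/(n_p+2)}$ to leading order when $n_p\ge-1$, the claim follows.

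Let $D\ge2$. Then $U$ has degree at least two, so it has a pole at $\infty$. Both $U$ and $dt^2=dU^2/U_t^2$ can be written rationally in terms of $f$. The equation $\psi_{tt}=U\psi$ is therefore the pull-back of an equation in the variable $f$. If $e_p$ is the multiplicity of $f$ at $p$, it follows that $\mu_p/e_p$ is constant on each fibre $\Phi$ of $f$.

If $\Phi$ contains an ordinary point or the point $1$, this constant is $1/m_\Phi$ for a positive integer $m_\Phi$. Such a fibre contains no pole of $U$, so it does not contain $\infty$. From $\sum_{p\in\Phi}\mu_p=D/m_\Phi$, its number of points is
\begin{equation}\label{count}
|\Phi|=\frac{D}{m_\Phi}+\frac12[1\in\Phi]-\frac12[0\in\Phi],
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise. We insert this in the Riemann-Hurwitz formula $\sum_\Phi(D-|\Phi|)=2D-2$.

Suppose first that $U$ is finite at $0$. Then $\{\infty\}$ is a fibre. If $\{0\}$ were also a fibre, we could take $f=X^D$. The $D$th roots of unity would then form a fibre on which $\mu_p/e_p$ is not constant. So (\ref{count}) applies to all fibres except $\{\infty\}$, and
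\[
\sum\left(1-\frac1{m_\Phi}\right)=1-\frac1D .
\]
Each nonzero term is at least $1/2$. Hence exactly one $m_\Phi$ exceeds $1$, and it equals $D$. This fibre contains both $0$ and $1$, because $\mu_0$ and $\mu_1$ are not integers. But then $1=\sum_{p\in\Phi}\mu_p\ge2$, a contradiction.

Hence $U$ has a simple pole at $0$, with $n_0=-1$. So $e_0=1$, and $U$ has a simple pole as a function of $f$. The fibre through $0$ consists of poles of $U$, so it is $\{0,\infty\}$, and $n_\infty+2=e_\infty=D-1$. Equation (\ref{count}) applies to the other fibres, and
\[
\sum\left(1-\frac1{m_\Phi}\right)=1+\frac1{2D}.
\]
The smallest such sum that exceeds $1$ is $\frac12+\frac23=\frac76$. Thus $D\le3$ and $n_\infty\le0$, which proves the claim.

\paragraph{The remaining cases.}
We now have $n_0,n_1\le-1$ and $n_\infty\le0$. If $n_\infty\le-1$, then (\ref{sum}) leaves no room for a pole at an ordinary point. So $(n_0,n_1,n_\infty)$ is $(-1,-1,-2)$, $(-2,-1,-1)$ or $(-1,-2,-1)$, that is,
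\begin{equation}
g=u^{-2},\qquad g=u^{-3}\qquad\text{or}\qquad g=(1-x)^{-1}u^{-2}.
\end{equation}
In the last two cases (\ref{local}) at infinity shows that $2k$ is odd.

If $n_\infty=0$, then (\ref{local}) and $K\ne1$ give $k\in\{3,5,\dots\}$. Now $t$ is a local coordinate at $X=\infty$, where $U$ has a pole. The function $Q$ is a quartic polynomial divisible by $S$, and it has no simple root other than $0$ and $1$. After rescaling $g$, either $Q=S^2$ or $Q=S(X-\gamma)^2$ with $\gamma\in\mathbb C$.

If $Q=S^2$, then $U=qS^2+1/4$. Hence $U\,dt=[(k^2-1)/4-1/(2X)+O(X^{-2})]\,dX$ has a residue at infinity, contrary to (P2).

If $Q=S(X-\gamma)^2$, then (\ref{schr}) gives
\begin{equation}
U=\frac{(X-\gamma)^2}{2\kappa}\left(1-\frac{\kappa}{X}\right)+\frac{\gamma(\gamma-1)}4,\qquad \kappa=\frac{2}{k^2-1}\in\left(0,\frac14\right].
\end{equation}
The additive constant does not affect (P2). With $\zeta=1/X$, the two residue conditions say that the coefficient of $\zeta$ in the first of the functions
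\[
(1-\gamma\zeta)(1-\kappa\zeta)(1-\zeta)^{-1/2},\qquad (1-\gamma\zeta)^3(1-\kappa\zeta)^2(1-\zeta)^{-1/2},
\]
and the coefficient of $\zeta^3$ in the second, both vanish. The first condition gives $\gamma=1/2-\kappa$. The second coefficient is then $-\kappa(4\kappa-1)(4\kappa-3)/8$. Hence $\kappa=\gamma=1/4$, which means $K=-7$ and $g=(1-49x^2)^{-2}$.

\subsection{Algebraic profiles with non-constant potential}
Finally let $g$ be algebraic, $U$ non-constant and $k\notin\mathbb Q$. The function $z=e^{2i\theta}$ is algebraic over $\mathbb C(U)$. By (P1) it continues over the $t$ plane with finitely many branches and only algebraic singularities. Also by (P1), the ratio
\begin{equation}\label{ratio}
\frac{y_+}{y_-}=z^k\mathcal M(z),\qquad \mathcal M(z)=\frac{(1-k)z+1+k}{(1+k)z+1-k},
\end{equation}
is meromorphic in $t$. Any two branches $z_1,z_2$ therefore satisfy
\[
k\,d\ln(z_1/z_2)=d\ln[\mathcal M(z_2)/\mathcal M(z_1)]
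\]
on the compact Riemann surface with function field $\mathbb C(U,z_1,z_2)$.

Logarithmic differentials have integer residues and $k\notin\mathbb Q$, so $z_1/z_2$ has no zeros or poles. Thus $z_2=c_0z_1$ with $c_0$ constant, and $\mathcal M(c_0z)/\mathcal M(z)$ is constant. The only zero of $\mathcal M$ is neither $0$ nor $\infty$, so $c_0=1$. Hence $z$ is meromorphic in $t$. It has no zeros or poles, since these would be branch points of (\ref{ratio}).

Now $z$ and $z_t$ are algebraically dependent, both being algebraic in $X$. By the classical theorem of Briot, Bouquet and Weierstrass (see Ref.~\cite{ELN}), a meromorphic function with this property is rational, rational in an exponential, or elliptic. A non-constant function of these types without zeros and poles is a multiple of an exponential. So $\theta$ is linear in $t$. Since $dt^2=-u^2g\,d\theta^2$, we conclude that $g=u^{-2}$.

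\subsection{The classification}
We have proved the necessity statements of the following theorem. Sufficiency and the last statement are proved in Sect.~\ref{sec4}.

\begin{theorem}\label{thm1}
Let $K\ne0,1$ be real, let $k=\sqrt{2-K}$, and let $y_1,y_2$ be given by (\ref{iso}). A rational profile is solvable if and only if, up to a constant factor, it is one of the following.
\begin{center}
\begin{tabular}{lll}
\hline
 & Profile $g$ & Geometry\\
\hline
(A) & $(1-Kx)^{-2}$ & every $K$\\
(B) & $(2-Kx)^{-2}$ & every $K$\\
(C1) & $(\alpha y_1^2+\beta y_2^2)^{-2}$ with $(\alpha,\beta)\ne(0,0)$, or $(y_1y_2)^{-2}$ & $k=2,3,4,\dots$\\
(C2) & $(y_1^2-y_2^2)^{-2}$ or $(y_1y_2)^{-2}$ & $k=\frac12,\frac32,\frac52,\dots$\\
(D1) & $(1-Kx)^{-3}$ & $k=\frac12,\frac32,\frac52,\dots$\\
(D2) & $(1-x)^{-1}(1-Kx)^{-2}$ & $k=\frac12,\frac32,\frac52,\dots$\\
(E) & $(1-49x^2)^{-2}$ & $K=-7$\\
\hline
\end{tabular}
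\end{center}
If $k\notin\mathbb Q$, then (A) and (B) are the only solvable algebraic profiles. For each profile in the list, the general solution of the field equations is elementary for every $a$.
\end{theorem}

In particular, any other rational profile admits a solution by quadratures for at most countably many strengths.

\section{\label{sec4}Exact solutions}
The solutions fall into two categories.

\subsection{First category: profiles (B), (C1) and (C2)}
Here $g=P^{-2}$, and the quadratic form $P$ factorizes as $\chi_1\chi_2$, with $\chi_1,\chi_2$ complex isotropic solutions. With $d\xi=u\,d\theta$, equation (\ref{master}) reads
\begin{equation}
y_{\xi\xi}+\left[(k^2-1)u^{-2}+aP^{-2}\right]y=0 .
\end{equation}
The Wronskian $w=\chi_1\chi_{2,\xi}-\chi_2\chi_{1,\xi}$ is constant, and $\sqrt P$ obeys the Ermakov-Pinney equation \cite{Pinney}
\[
(\sqrt P)_{\xi\xi}+(k^2-1)u^{-2}\sqrt P=-\tfrac14w^2P^{-3/2}.
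\]
Hence $y/\sqrt P$ satisfies an equation with constant coefficients in the variable $\tau=\int d\xi/P$. The general solution is
\begin{equation}\label{cat1}
y=\sqrt P\left(C_1\cos\sigma\tau+C_2\frac{\sin\sigma\tau}{\sigma}\right),\qquad \sigma^2=a-\frac{w^2}{4},
\end{equation}
where $\sigma=0$ is understood as a limit. If $w\ne0$, then $\tau=w^{-1}\ln(\chi_2/\chi_1)$. If $w=0$, then $\tau$ is a ratio of two isotropic solutions. Thus (\ref{cat1}) is always elementary.

\subsection{Second category: profiles (A), (D1), (D2) and (E)}
In each case we give a solution $\Psi_\sigma$ of (\ref{Psi}), with $\sigma^2$ linear in $a$. For (A) we only replace $k$ in (\ref{iso}), as in Refs.~\cite{KMSM,Maurya}:
\begin{equation}
\Psi_\sigma=(\cot\theta-i\sigma)e^{i\sigma\theta},\qquad \sigma^2=k^2+a .
\end{equation}

For $k=\ell+1/2$, with $\ell\ge0$ an integer, define
\begin{equation}
H_\sigma(\theta)=\sqrt{\sin\theta}\,\tan^\sigma\frac\theta2\;(1+\sigma)_\ell\,
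F\left(-\ell,\ell+1;1+\sigma;\sin^2\frac\theta2\right),
\end{equation}
where $(\,\cdot\,)_\ell$ is the Pochhammer symbol. The series terminates, so $H_\sigma$ is elementary. It is a multiple of $\sqrt{\sin\theta}\,P_\ell^{-\sigma}(\cos\theta)$, and Legendre's equation gives
\[
H_{\theta\theta}+\left(k^2-\frac{\sigma^2-1/4}{\sin^2\theta}\right)H=0 .
\]
For (D1) we have $au^2g=a/[(1-K)\sin^2\theta]$, and therefore
\begin{equation}
\Psi_\sigma=H_\sigma(\theta),\qquad \sigma^2=\frac94-\frac{a}{1-K}.
\end{equation}
For (D2) we have $au^2g=-aK/[(1-K)\cos^2\theta]$, and
\begin{equation}\label{D2}
\Psi_\sigma=\left[\frac{d}{d\theta}-\cot\theta-\left(\sigma+\frac12\right)\tan\theta\right]H_{\sigma+1}\left(\frac\pi2-\theta\right),\qquad
\sigma^2=\frac14+\frac{aK}{1-K}.
\end{equation}
Indeed, put $j=\sigma+1/2$. Both $H_{\sigma+1}(\pi/2-\theta)$ and $\sin\theta\cos^{-j}\theta$ are eigenfunctions of $-d^2/d\theta^2+j(j+1)\sec^2\theta$. Formula (\ref{D2}) is the Darboux transform of the first by the second. The transformed potential is $2\csc^2\theta+j(j-1)\sec^2\theta$, as (\ref{Psi}) requires.

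For (E) put $B=1-4\sin^2\theta=(1-7x)/2$ and $\tanh\phi=\sqrt3\tan\theta$. Then
\[
u^2g=\frac1{4B^2},\qquad \phi_\theta=\frac{\sqrt3}{B},\qquad \sinh^23\phi=\frac{27\sin^2\theta}{B^3},\qquad B^{3/2}(\sqrt B)_{\theta\theta}=-B^2-3 .
\]
By these identities, $\Psi=\sqrt B\,\chi(\phi)$ turns (\ref{Psi}) into $\chi_{\phi\phi}=(18/\sinh^23\phi+1-a/12)\chi$. Hence
\begin{equation}\label{E}
\Psi_\sigma=\sqrt B\,(3\coth3\phi-\sigma)e^{\sigma\phi},\qquad \sigma^2=1-\frac a{12}.
\end{equation}

In all four cases $\Psi_\sigma$ and $\Psi_{-\sigma}$ are entire in $\sigma$, and they are independent except at isolated values $\sigma_0$. At such a value some constant linear combination of the pair vanishes. Replace a member occurring in that combination by the combination divided by $\sigma-\sigma_0$. This lowers the order of the zero of the Wronskian at $\sigma_0$. After finitely many steps we obtain a basis at $\sigma_0$ made of combinations of $\sigma$-derivatives of $\Psi_{\pm\sigma}$, and these are elementary. The matter variables follow from (\ref{matter}) by differentiation. This completes the proof of Theorem~\ref{thm1}.

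\section{\label{sec5}Particular models}

\subsection{Case I: profile (B), arbitrary $K$}
Here $P=y_-y_+$ and $w=2ik$, so (\ref{cat1}) holds with
\begin{equation}
P=2-Kx,\qquad \sigma^2=2-K+a,\qquad \tau=\theta-\frac1k\arctan(k\tan\theta).
\end{equation}
For $k=0$ one takes $\tau=\theta-\tan\theta$. When $K<0$ and $\sigma^2>0$, the model can be written with two constants $A_0,\tau_0$ as
\begin{align}
y&=A_0\sqrt{2-Kx}\,\cos(\sigma\tau+\tau_0),\\
\frac\rho C&=\frac{(1-K)(3-Kx)}{(1-Kx)^2},\\
\frac{p_r}{C}&=-\frac{2KZ+2\sigma\sqrt{-KZ}\tan(\sigma\tau+\tau_0)}{2-Kx}-\frac{1-K}{1-Kx},\\
p_t&=p_r+\frac{aKCx}{(2-Kx)^2}.
\end{align}
At $a=0$ this is the isotropic solution of Ref.~\cite{MPD}.

\subsection{Case II: profile (C1), $K=-2$}
Now $y_1=\sqrt{1-X}\,(1+2X)$ and $y_2=2X^{3/2}$, with $X=(1+2x)/3$. After renaming the constants, we find that the original Vaidya-Tikekar star \cite{VT} has elementary extensions with
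\begin{equation}
\Delta=-\frac{2aCx}{[\alpha(1+x)+\beta(1+2x)^3]^2}.
\end{equation}
Thus the shape of the anisotropy can be varied as well as its strength. For example, $P=y_2^2$ gives $\tau=-y_1/(2y_2)$ and $\sigma^2=a$ in (\ref{cat1}).

\subsection{Case III: profile (E), $K=-7$}
For $0\le x<1/7$, equation (\ref{E}) gives
\begin{align}
\Delta&=-\frac{7aCx}{(1-49x^2)^2},\qquad \tanh^2\phi=\frac{3(1+7x)}{7(1-x)},\\
y&=(1-7x)^2\sum_\pm C_\pm(3\cosh3\phi\mp\sigma\sinh3\phi)e^{\pm\sigma\phi}.
\end{align}
At $a=0$ the choices $C_+=C_-$ and $C_+=-C_-$ give multiples of $1+4X-8X^2$ and $X^{3/2}\sqrt{1-X}$ respectively. We thus regain Tikekar's model \cite{Tik}.

\section{\label{sec6}Physical analysis}
We compare the two profiles that exist for every $K$. Let $K<0$ and $C>0$. Then $u$ increases from $1$ at the centre to a value $u_b<1-K$ at the surface $r=b$. Matching to the Schwarzschild exterior requires $p_r=0$ and $y^2=Z=1-2M/b$ there. With $\rho_*=(1-K)C$, the density $\rho=\rho_*(u+2)/u^2$ is positive and decreasing, and
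\begin{equation}\label{contrast}
\frac{\rho(0)}{\rho(b)}=\frac{3u_b^2}{u_b+2},\qquad \frac Mb=\frac{(K-1)(u_b-1)}{2Ku_b}.
\end{equation}
Put $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$. We call a regular matched star {\em acceptable} if
\begin{equation}\label{accept}
0\le p_r\le p_t\le\rho,\qquad 0\le v_t^2\le v_r^2\le1
\end{equation}
everywhere inside it. The inequality $v_t^2\le v_r^2$ is the criterion against cracking of Abreu {\em et al} \cite{AHN}. It holds exactly when $\Delta$ is non-decreasing outwards.

For (A), $d\Delta/du=-aC(2-u)/u^3$, so an acceptable star with $a\neq0$ has $u_b\le2$. For (B), $d\Delta/du=-aC(3-u)/(1+u)^3$, so it has $u_b\le3$. We now show that this larger range is realized.

For (B) put
\[
\delta=-\frac{a}{1-K},\qquad N=\frac{1-K}{1-K-u},\qquad h=\frac{4u}{Ny}\frac{dy}{du}.
\]
Equations (\ref{matter}) and (\ref{master}) give $p_r=\rho_*(h-u)/u^2$ and
\begin{gather}
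u\frac{dh}{du}=2h-u-G(u,h),\qquad G=\frac{Nh(h+2)}4-\frac{\delta u^3}{(1+u)^2},\label{h}\\
v_r^2=\frac{G}{u+4},\qquad v_t^2=\frac{1}{u+4}\left[\frac{Nh(h+2)}4-\frac{4\delta u^3}{(1+u)^3}\right].\label{speeds}
\end{gather}
The surface condition is $h(u_b)=u_b$. Assume that
\begin{equation}\label{cond}
0\le\delta\le1,\qquad 1<u_b\le3,\qquad u_b<1-K,\qquad
\frac{15(1-K)}{4(1-K-u_b)}\le6-u_b+\frac{\delta u_b^3}{(1+u_b)^2}.
\end{equation}

For $1\le u\le u_b$ and $h\ge u$ we have $Nh(h+2)/4>3u/4$, whereas $4\delta u^3/(1+u)^3\le16u/27$. So the bracket in (\ref{speeds}) is positive. Since $u\le3$, $G$ is at least as large as this bracket. On the line $h=u$, equation (\ref{h}) therefore gives $dh/du<1$.

On the line $h=3$ it gives $u\,dh/du=6-u-G(u,3)$. This expression decreases strictly with $u$, because $N$ increases and the derivative of $u^3/(1+u)^2$ is less than $1$. It is non-negative at $u_b$ by (\ref{cond}), so it is positive for $u<u_b$.

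By the comparison theorem, the solution of (\ref{h}) integrated inwards from $u_b$ stays in the region $u\le h\le3$ down to the centre. Hence $y$ is regular and positive, and it can be scaled to meet the matching condition. Moreover $p_r\ge0$, $\Delta\ge0$ and $0<v_t^2\le v_r^2$. Since $G(u,h)\le G(u,3)\le6-u$, with strict inequality at $u=1$, we have $v_r^2<1$. Finally,
\[
\frac{p_t}{\rho_*}\le\frac{3-u}{u^2}+\frac{u-1}{u^2}=\frac2{u^2}<\frac{\rho}{\rho_*}.
\]
For $\delta=1$ and $u_b=3$, condition (\ref{cond}) reduces to $K\le-14$. Using (\ref{contrast}), we have proved the following.

\begin{theorem}\label{thm2}
Let $K<0$. Every choice of parameters obeying (\ref{cond}) gives an acceptable star with profile (B). Acceptable stars with $a\ne0$ satisfy
\[
\text{(A):}\quad \frac{\rho(0)}{\rho(b)}\le3,\quad \frac Mb\le\frac{K-1}{4K};\qquad\qquad
\text{(B):}\quad \frac{\rho(0)}{\rho(b)}\le\frac{27}5,\quad \frac Mb\le\frac{K-1}{3K}.
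\]
For every $K\le-14$ both bounds for (B) are attained, with $a=K-1$.
\end{theorem}

For instance, at $K=-14$ the new model reaches $M/b=5/14\approx0.357$. An acceptable anisotropic star of Ref.~\cite{TSM} with the same $K$ has $M/b\le15/56\approx0.268$.

\section{\label{sec7}Discussion}
We have determined every rational anisotropy of adjustable strength for which the Vaidya-Tikekar star can be integrated by quadratures, and we have shown that the solution is then always elementary. For a generic spheroid the familiar profile has exactly one companion. That companion allows a larger density contrast under the conditions (\ref{accept}), and for each $K\le-14$ it raises the attainable compactness by at least a third. The geometries $K=-2$ and $K=-7$ of the first isotropic models admit continuous families of profiles, and $K=-7$ admits a further one with no analogue at any other $K$.

Theorem~\ref{thm1} does not depend on the sign of $C$, so it also covers the pseudo-spheroidal geometries $C<0$, $K>1$. An electric field of energy density $E^2/2$ enters (\ref{aniso}) only through the replacement of $\Delta$ by $\Delta+E^2$. The same list therefore classifies the charged isotropic models with $E^2=aKCx\,g(x)$, of which Ref.~\cite{SMM} treats case (A).

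The classification concerns anisotropies that are linear in $a$. It does not describe the isolated strengths at which other profiles may be integrable, nor the algebraic profiles for rational $k$. Also, (\ref{accept}) consists of conditions on the equilibrium configuration. Dynamical stability depends on how the anisotropy responds to perturbations, and we have not addressed it.

\begin{thebibliography}{99}
\bibitem{DL} M.S.R. Delgaty, K. Lake, Comput. Phys. Commun. \textbf{115}, 395 (1998).
\bibitem{VT} P.C. Vaidya, R. Tikekar, J. Astrophys. Astron. \textbf{3}, 325 (1982).
\bibitem{Buch} H.A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{Tik} R. Tikekar, J. Math. Phys. \textbf{31}, 2454 (1990).
\bibitem{ML} S.D. Maharaj, P.G.L. Leach, J. Math. Phys. \textbf{37}, 430 (1996).
\bibitem{MPD} S. Mukherjee, B.C. Paul, N.K. Dadhich, Class. Quantum Grav. \textbf{14}, 3475 (1997).
\bibitem{TSM} S. Thirukkanesh, R. Sharma, S.D. Maharaj, \emph{Anisotropic generalization of Vaidya-Tikekar superdense star}, arXiv:2006.12266.
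\bibitem{KMSM} S. Karmakar, S. Mukherjee, R. Sharma, S.D. Maharaj, Pramana \textbf{68}, 881 (2007), arXiv:0708.3305.
\bibitem{Maurya} S.K. Maurya {\em et al}, Phys. Rev. D \textbf{99}, 044029 (2019), arXiv:1811.09890.
\bibitem{SMM} R. Sharma, S. Mukherjee, S.D. Maharaj, Gen. Relativ. Gravit. \textbf{33}, 999 (2001).
\bibitem{linear} R. Sharma {\em et al}, \emph{Revisiting Vaidya-Tikekar stellar model in the linear regime}, arXiv:2006.12267.
\bibitem{bound} R. Sharma {\em et al}, \emph{Anisotropic generalization of Buchdahl bound for specific stellar models}, arXiv:2106.08156.
\bibitem{HOD} L. Herrera, J. Ospino, A. Di Prisco, Phys. Rev. D \textbf{77}, 027502 (2008).
\bibitem{Drach} J. Drach, C. R. Acad. Sci. Paris \textbf{168}, 47 and 337 (1919).
\bibitem{Brezhnev} Yu.V. Brezhnev, Phil. Trans. R. Soc. A \textbf{366}, 923 (2008), arXiv:nlin/0505003.
\bibitem{BEG} A. Braverman, P. Etingof, D. Gaitsgory, Transform. Groups \textbf{2}, 31 (1997).
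\bibitem{PS} M. van der Put, M.F. Singer, \emph{Galois Theory of Linear Differential Equations} (Springer, Berlin, 2003), Sect.~1.5.
\bibitem{SW} G. Segal, G. Wilson, Publ. Math. IH\'ES \textbf{61}, 5 (1985).
\bibitem{Weikard} R. Weikard, Doc. Math. \textbf{4}, 109 (1999).
\bibitem{Veselov} A.P. Veselov, Lett. Math. Phys. \textbf{96}, 209 (2011), arXiv:1004.5355.
\bibitem{DG} J.J. Duistermaat, F.A. Gr\"unbaum, Commun. Math. Phys. \textbf{103}, 177 (1986).
\bibitem{GUW} F. Gesztesy, K. Unterkofler, R. Weikard, Trans. Amer. Math. Soc. \textbf{358}, 603 (2006); see the proof of Theorem 2.11 in arXiv:nlin/0305057.
\bibitem{ELN} A. Eremenko, L. Liao, T.W. Ng, Math. Proc. Camb. Phil. Soc. \textbf{146}, 197 (2009).
\bibitem{Pinney} E. Pinney, Proc. Amer. Math. Soc. \textbf{1}, 681 (1950).
\bibitem{AHN} H. Abreu, H. Hern\'andez, L.A. N\'u\~nez, Class. Quantum Grav. \textbf{24}, 4631 (2007).
\end{thebibliography}
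\end{document}
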